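# Dynamical stability of homogeneous states with attractive interactions: the lowest critical temperature of the HMF model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact range of kinetic temperatures $T$ in which the attractive Hamiltonian Mean Field (HMF) model has a linearly stable homogeneous state. Let $T_c$ be the critical temperature of the Maxwellian. For every velocity distribution of finite variance, we prove that the growth rates of the distinct unstable modes satisfy $T_c-5T\le\sum_j\gamma_j^2\le T_c$. An infinite family of multi-beam distributions attains the lower bound. Every distribution with $T<T_c/5$ is therefore unstable. Exactly one is stable at $T=T_c/5$. At each $T>T_c/5$ we construct a smooth stable distribution, whose small perturbations are nonlinearly damped. In the usual energy units the threshold is $U=11/20$, below the water-bag value $7/12$. We then show that the optimal thresholds for Penrose stability with one, two and three humps are $T_c/3$, $8T_c/27$ and $T_c/4$. Finally, we treat general attractive potentials and obtain sharp Jeans criteria that hold for all velocity distributions.

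## 1 Introduction

A large system with long-range interactions follows the Vlasov equation for a very long time. It can remain trapped in any stable steady solution of that equation, far from thermal equilibrium [1]. A basic question is therefore which stable states are available at a given energy.

For homogeneous plasmas, the Nyquist–Penrose criterion [2] decides the stability of any prescribed velocity distribution. For self-gravitating systems, a similar analysis gives the Jeans instability, in which attraction overcomes velocity dispersion [3]. The dispersion needed to prevent collapse depends on the shape of the distribution.

The HMF model [4] is the simplest setting in which to study this dependence. The Maxwellian is stable above a temperature $T_c$, and the water-bag above $T_c/3$. The corresponding energies are $U=3/4$ and $U=7/12$ [4,5]. Anteneodo and Vallejos [6] found double-humped distributions that pass the zero-frequency stability test at arbitrarily low temperature, but that test does not detect oscillating instabilities. Chavanis and Delfini [7] applied the full Nyquist method. They obtained the polytropic thresholds $nT_c/(n+1)\ge T_c/3$ and the stability diagrams of two superposed Maxwellians. Their analysis was carried over to gravity in [8]. Later work established nonlinear Landau damping under the Penrose condition [9] and developed the theory of inhomogeneous states [10–12]. These criteria test one distribution, or one family, at a time. To our knowledge, the lowest temperature compatible with stability has not been determined.

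Here we solve this problem over all distributions. The dielectric function is the derivative of a map of the upper half-plane into itself, familiar from the Benney equations [13], and the unstable modes are the critical points of this map. Yamada [14] obtained a sharp estimate for bounded analytic functions without critical points. We prove a version for two conformal metrics, which allows critical points, and evaluate it at large pulsation.

Section 2 fixes the notation. Section 3 proves the main result, the sum rule (12) for the growth rates. Section 4 constructs the extremal distributions and shows that the threshold $T_c/5$ is exact, even among smooth distributions. Section 5 gives the thresholds for one, two and three humps. Section 6 treats other potentials. The auxiliary inequalities are proved in the appendices.

## 2 Homogeneous states of the HMF model

### 2.1 The Vlasov equation

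With the conventions of [7], the distribution function obeys

$$
\partial_t f+v\,\partial_\theta f-\partial_\theta\Phi\,\partial_v f=0,\qquad 
\Phi=-\frac{k}{2\pi}\int\cos(\theta-\theta')f(\theta',v,t)\,d\theta'dv ,
$$

where $k>0$. A homogeneous state of mass $M$ has the form $(M/2\pi)\,\mu(dv)$, with $\mu$ a probability measure. Point masses, which we call beams, are allowed. We work in the frame where $\int v\,d\mu=0$, and assume only that $T=\int v^2d\mu$ is finite.

We measure temperatures in units of $T_c=kM/4\pi$, and velocities and pulsations in units of $\sqrt{T_c}$. The energy per particle of [4,5] is then $U=1/2+T/4$.

### 2.2 The dispersion relation

Let $z=x+iy$ be the complex pulsation and $\mathbb H=\{y>0\}$. The unstable modes $e^{i(\theta-zt)}$ correspond to the zeros in $\mathbb H$ of the dielectric function [7], which after an integration by parts reads

$$
\epsilon(z)=1+\int\frac{d\mu(v)}{(v-z)^2}=F'(z),\qquad F(z)=z+\int\frac{d\mu(v)}{v-z}. \tag{1}
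$$

We denote the distinct zeros by $z_j$ and their growth rates by $\gamma_j=\operatorname{Im}z_j$. There may be infinitely many.

We call $\mu$ *stable* if there is no such zero. This is spectral stability, as in [7]. We call $\mu$ *strictly stable* if it has a $C^1$ density and $\epsilon$ extends to a continuous zero-free function on $\overline{\mathbb H}\cup\{\infty\}$. This is the Penrose condition.

### 2.3 General properties

The function $F$ maps $\mathbb H$ into itself, and $|\epsilon-1|\le y^{-2}$. Dominated convergence gives

$$
F(z)=z-\frac1z-\frac{T}{z^3}+o(|z|^{-3})\qquad(z\to\infty,\ |x|\le y). \tag{2}
$$

By Cauchy's estimates, this expansion can be differentiated on the imaginary axis.

In Appendix C we show that every distribution satisfies

$$
\Gamma\equiv\sum_j\gamma_j^2\le1, \tag{3}
$$

and that every stable distribution satisfies

$$
I(z)\equiv\int_0^\infty\ln|\epsilon(z+is)|\,ds\le0\qquad(z\in\mathbb H). \tag{4}
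$$

## 3 The growth rates of an arbitrary distribution

### 3.1 The gradient inequality

A conformal metric $\lambda|dz|$ has curvature $-1$ when

$$
\Delta\ln\lambda=\lambda^2. \tag{5}
$$

A domain $\Omega\subset\mathbb H$ carries a unique complete solution $\Lambda$, its hyperbolic density. By Ahlfors' lemma, every solution satisfies $\lambda\le\Lambda$.

Define $K(u)$ for $u\ge0$ by

$$
u=\ln\frac{\sinh t}{t},\qquad K=t\coth t-1 .
$$

This function is increasing and concave (Appendix A), with

$$
K(u)=2u-\tfrac25u^2+O(u^3). \tag{6}
$$

The following inequality is proved in Appendix B. *If $\lambda_1<\lambda_2$ are smooth positive solutions of (5) in $\Omega$, and $u_i=\ln(\Lambda/\lambda_i)$, then*

$$
|\nabla(u_1-u_2)|\le\Lambda\,[K(u_1)-K(u_2)] . \tag{7}
$$

Let $\Omega$ contain no zero of $\epsilon$, and choose

$$
\lambda_1=\frac{|F'|}{\operatorname{Im}F},\qquad \lambda_2=\frac1y .
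$$

Both solve (5). By (2), $F$ is not an automorphism of $\mathbb H$, so the Schwarz–Pick lemma gives $\lambda_1<\lambda_2$. Setting

$$
u=\ln\frac{\operatorname{Im}F}{y|F'|},\qquad b=\ln(y\Lambda)\ge0,
$$

we obtain

$$
y|\nabla u|\le e^{b}\,[K(u+b)-K(b)] . \tag{8}
$$

### 3.2 The punctured half-plane

Take $\Omega=\mathbb H\setminus\{z_j\}$. We need to bound $b$ in terms of the growth rates. For a single puncture $z_j$, the hyperbolic density is $e^{b_j}/y$, where

$$
b_j=\ln\frac{\sinh t_j}{t_j}\le\frac{t_j^2}{6},\qquad 
t_j=\ln\left|\frac{z-\bar z_j}{z-z_j}\right|\le\frac{2y\gamma_j}{|z-z_j|^2}. \tag{9}
$$

We claim that $b\le\sum_jb_j$. This is a form of Solynin's submultiplicativity of the hyperbolic metric (see [17]), and it can be checked directly.

By (3) and (9), the series converges locally uniformly in $\Omega$. Its derivatives do too, because the $t_j$ are harmonic. Put $\Lambda_*=y^{-1}\exp\sum_j b_j$. Since $y^2\Delta b_j=e^{2b_j}-1$,

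$$
y^2\Delta\ln\Lambda_*=1+\sum_j(e^{2b_j}-1)\le e^{2\sum_j b_j}.
$$

Hence $\Lambda_*$ has curvature at least $-1$.

It is also complete. A path of finite $\Lambda_*$-length has a limit in $\mathbb H$, because $\Lambda_*\ge1/y$. This limit cannot be $z_j$, because $\Lambda_*\ge e^{b_j}/y$.

Yau's Schwarz lemma [18] states that a complete conformal metric of curvature at least $-1$ dominates every conformal metric of curvature $-1$. Thus $\Lambda\le\Lambda_*$, which is the claim. Since $\gamma_j\le1$, it follows that

$$
b(iy)\le\frac{2\Gamma}{3}\,\frac{y^2}{(y-1)^4}\qquad(y>1). \tag{10}
$$

### 3.3 The limit $y\to+\infty$

On the imaginary axis, (2) gives

$$
\frac{\operatorname{Im}F}{y}=1+\frac1{y^2}-\frac T{y^4}+o(y^{-4}),\qquad 
F'=1-\frac1{y^2}+\frac{3T}{y^4}+o(y^{-4}).
$$

Consequently

$$
u=\frac2{y^2}-\frac{4T}{y^4}+o(y^{-4}),\qquad 
-y\,\partial_yu=\frac4{y^2}-\frac{16T}{y^4}+o(y^{-4}). \tag{11}
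$$

Both $u$ and $b$ are $O(y^{-2})$. By (6), the right-hand side of (8) equals

$$
2u-\tfrac25u^2+\tfrac65ub+O(y^{-6}).
$$

We insert (10) and (11). The terms of order $y^{-2}$ cancel, and those of order $y^{-4}$ give

$$
-16T\le-8T-\tfrac85+\tfrac85\Gamma .
$$

In conclusion, *for every velocity distribution of finite variance, the growth rates of the distinct unstable modes satisfy*

$$
\boxed{\;1-5T\;\le\;\sum_j\gamma_j^2\;\le\;1\;} \tag{12}
$$

*In particular, every homogeneous state with $T<1/5$, that is $U<11/20$, is unstable.*

*Remark:* The distributions of [6] with $U<11/20$ are therefore unstable, although they pass the zero-frequency test.

### 3.4 The fastest mode

If there is only one unstable mode, (12) gives $\gamma\ge\sqrt{1-5T}$. We now bound $\gamma=\max_j\gamma_j$ independently of the number of modes.

Let $T<1/5$ and $y\ge2$. All constants in this subsection are independent of $\mu$. Take $\Omega=\{y>\gamma\}$, so that $e^b=y/(y-\gamma)$. Concavity gives $K(u+b)-K(b)\le K(u)$, and (8) becomes

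$$
-y\,\partial_yu-K(u)\le\frac{\gamma K(u)}{y-\gamma}. \tag{13}
$$

Put $a(y)=\int(v^2+y^2)^{-1}d\mu$. On the imaginary axis,

$$
\operatorname{Im}F=y(1+a),\qquad \operatorname{Re}\epsilon=1+a+ya',\qquad \operatorname{Im}\epsilon=O(y^{-3}).
$$

Moreover $a=O(y^{-2})$ and $2a+ya'=O(y^{-4})$, and these estimates are preserved by $y\,d/dy$. Expanding the logarithms, we find $u=-ya'+O(y^{-6})=2y^{-2}+O(y^{-4})$ and

$$
y\,\partial_yu+2u=8y^2\int\frac{v^2\,d\mu}{(v^2+y^2)^3}+O(y^{-6})\le\frac{8T}{y^4}+O(y^{-6}).
$$

Equations (6) and (13) then give $1-5T\le C(\gamma y+y^{-2})$, where we may take $C\ge2$. We choose $y^2=2C/(1-5T)$.

In conclusion, *there is a universal constant $c>0$ such that every distribution with $T<1/5$ has a mode with growth rate at least $c\,(1-5T)^{3/2}$.*

## 4 The multi-beam distributions

### 4.1 A finite number of beams

For an integer $n\ge2$, set $\gamma^2=3/(n^2-1)$ and define $F_n$ by

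$$
\frac{F_n-in\gamma}{F_n+in\gamma}=\left(\frac{z-i\gamma}{z+i\gamma}\right)^n .
$$

Equivalently, $z=\gamma\cot\phi$ and $F_n=n\gamma\cot n\phi$. The only critical point of this rational function in $\mathbb H$ is $i\gamma$. Expanding at $\phi=0$ gives

$$
F_n(z)=z-\frac1z-\frac{1-\gamma^2}{5z^3}+O(z^{-5}).
$$

The poles are at $v_l=\gamma\cot(l\pi/n)$ for $1\le l\le n-1$, with residues $-(\gamma^2+v_l^2)$. Thus $F_n$ has the form (1), with beams of weight $\gamma^2+v_l^2$ at the velocities $v_l$. For this distribution,

$$
T=\frac{n^2-4}{5(n^2-1)},\qquad \sum_j\gamma_j^2=\gamma^2=1-5T .
$$

The lower bound in (12) is therefore attained at $T=0,\ 1/8,\ 4/25,\dots$, a sequence tending to $1/5$. The upper bound is attained at $T=0$.

### 4.2 The critical distribution

The limit $n\to\infty$ gives

$$
F_\infty(z)=\sqrt3\,\cot\frac{\sqrt3}{z},\qquad 
\epsilon_\infty(z)=\frac{3}{z^2\sin^2(\sqrt3/z)}. \tag{14}
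$$

The partial fraction expansion of the cotangent identifies the distribution as

$$
\mu_\infty=\sum_{l\in\mathbb Z\setminus\{0\}}\frac{3}{\pi^2l^2}\;\delta\!\left(v-\frac{\sqrt3}{\pi l}\right). \tag{15}
$$

Its mass is $6\zeta(2)/\pi^2=1$ and its temperature is $18\zeta(4)/\pi^4=1/5$. It is stable, since $\epsilon_\infty$ has no zero.

We now show that it is the only stable distribution with $T=1/5$. The argument is of Hopf type, as in the boundary rigidity results of [19].

Let $\mu$ be stable with $T=1/5$, and use the coordinate $-1/z=\xi+i\eta\in\mathbb H$. By (8) with $b=0$, the function

$$
\chi=\frac{K(u)-\eta\,\partial_\eta u}{\eta}
$$

is nonnegative. Equations (A.4) and (B.3) give $L\chi\le6\chi$, where $L$ is the hyperbolic Laplacian. At $z=iy$, equations (6) and (11) give

$$
\chi=y\,[K(u)+y\,\partial_yu]=\frac{8(T-1/5)}{y^3}+o(y^{-3})=o(y^{-3}). \tag{16}
$$

Suppose that $\chi\not\equiv0$. The strong maximum principle then gives $\chi>0$. Let $d$ be the hyperbolic distance to $i$. The Legendre function $Q_2(\cosh d)$ is a positive solution of $Lw=6w$ and decays like $e^{-3d}$. For small $c>0$ we have $\chi\ge c\,Q_2(\cosh d)$ on the circle $d=1$, and hence for all $d\ge1$ by the maximum principle. Since $d=\ln y$ on the axis, this contradicts (16).

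Thus $\chi\equiv0$, and (B.3) forces $\partial_\xi u=0$. The remaining equation $\eta\,\partial_\eta u=K(u)$ says that the parameter $t$ of Sec. 3.1 is proportional to $\eta$. Equation (11) fixes $t=2\sqrt3\,\eta$.

It follows that $F$ and $F_\infty$ induce the same metric $|F'|/\operatorname{Im}F$. They therefore differ by an automorphism of $\mathbb H$, which is the identity by (2).

### 4.3 Smooth distributions

The threshold does not depend on allowing singular distributions. Let $\varrho$ be an even $C^\infty$ probability density that is positive exactly on $(-1,1)$, and let $s^2$ be its variance. For $R\ge1$ and $\delta>0$, define

$$
g(z)=z+\frac{\delta}{R}\int\frac{\varrho(v/R)}{v-z}\,dv,\qquad \tilde F=F_\infty\circ g .
$$

The map $g$ is smooth on $\overline{\mathbb H}$ and satisfies $|g-z|+|g'-1|\le C\delta$, uniformly in $R\ge1$. For small $\delta$, there are two cases on the real axis:

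- If $|x|<R$, then $g(x)\in\mathbb H$.
- If $|x|\ge R$, then $g(x)$ is real and $|g(x)|>\sqrt3/\pi$.

In both cases $F_\infty$ is analytic at $g(x)$, with nonzero derivative. Hence $\tilde F$ is smooth on $\overline{\mathbb H}$, and $\tilde F'$ has no zero there.

The function $\tilde f(x)=\pi^{-1}\operatorname{Im}\tilde F(x)$ is smooth, even, nonnegative and supported in $[-R,R]$. Cauchy's formula gives

$$
\tilde F(z)=z+\int\frac{\tilde f(v)\,dv}{v-z}
=z-\frac{1+\delta}{z}-\frac{\frac15+\delta+\delta R^2s^2}{z^3}+\cdots .
$$

Rescaling $z$ and $\tilde F$ by $\sqrt{1+\delta}$ restores unit mass. We obtain a strictly stable distribution with

$$
T=\frac{\frac15+\delta+\delta R^2s^2}{(1+\delta)^2}.
$$

Any prescribed $T>1/5$ is reached by first taking $\delta$ small and then increasing $R$.

In conclusion:

- *If $T<1/5$, no homogeneous state is stable.*
- *If $T=1/5$, the only stable homogeneous state is (15).*
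- *If $T>1/5$, there is a strictly stable state with an even, compactly supported $C^\infty$ density.*

*Remark:* Faou and Rousset [9, Sec. 5] proved the following for a cosine interaction of either sign. If a smooth, rapidly decaying homogeneous state satisfies the Penrose condition, then perturbations that are small in a weighted Sobolev space of order $r\ge7$ undergo nonlinear Landau damping, with magnetization $O(t^{1-r})$. Their theorem applies to the states just constructed. Nonlinearly damped homogeneous states thus exist at every energy $U>11/20$.

## 5 Distributions with one, two or three humps

### 5.1 The phase of the dielectric function

Let $\mu$ be stable, and take the branch of $\ln\epsilon$ that vanishes at $i\infty$. Suppose that, for some $\alpha,\beta>0$,

$$
-\beta\pi\le\arg\epsilon\le\alpha\pi\quad\text{in }\mathbb H. \tag{17}
$$

We reduce the minimization of $T$ to a moment problem of Markov type [21]. The function

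$$
G(z)=-i\int_0^\infty\ln\epsilon(z+is)\,ds
$$

satisfies $G'=\ln\epsilon$, and $\operatorname{Im}G\ge0$ by (4). On the imaginary axis, (2) gives

$$
G(z)=-\frac1z-\frac{T-1/6}{z^3}+o(|z|^{-3}).
$$

By the Hamburger–Nevanlinna theorem [20], such a function has the form $\int(x-z)^{-1}d\nu(x)$, where $\nu$ is a probability measure of mean zero and variance $T-1/6$. Since $\partial_x\operatorname{Im}G=\arg\epsilon$, this measure has a Lipschitz density $\Psi$ with $-\beta\le\Psi'\le\alpha$.

Let $\Psi_0$ be the triangular probability density of mean zero with slope $\alpha$ on $(x_-,x_0)$ and slope $-\beta$ on $(x_0,x_+)$. The difference $\Psi-\Psi_0$ is nonnegative outside $(x_-,x_+)$. It is nonincreasing on $(x_-,x_0)$ and nondecreasing on $(x_0,x_+)$. Unless it vanishes identically, it is therefore negative exactly on an interval $(x_1,x_2)$. Hence

$$
\int x^2(\Psi-\Psi_0)\,dx=\int(x-x_1)(x-x_2)(\Psi-\Psi_0)\,dx\ge0 .
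$$

Computing the variance of the triangle, we find that (17) implies

$$
T\ge T(\alpha,\beta)\equiv\frac16+\frac{\alpha^2+\alpha\beta+\beta^2}{9\alpha\beta(\alpha+\beta)}. \tag{18}
$$

### 5.2 The Nyquist curve

We say that a density $f$ has at most $p$ humps if $f'$ changes sign at most $2p-1$ times. Let such a density be strictly stable. On the real axis,

$$
\pi f'=\operatorname{Im}\epsilon=|\epsilon|\sin(\arg\epsilon),
$$

and $\arg\epsilon$ is continuous and vanishes at $\pm\infty$.

Let $\alpha$ and $\beta$ be the smallest positive integers for which (17) holds on the real axis. By the maximum principle it then holds in $\mathbb H$. The excursion of the phase to its maximum and back produces at least $2(\alpha-1)$ sign changes of $f'$. The excursion to its minimum produces at least $2(\beta-1)$ more. Therefore $\alpha+\beta\le p+1$.

Up to the exchange of $\alpha$ and $\beta$, the possible values of (18) for $p\le3$ are

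$$
T(1,1)=\tfrac13,\qquad T(2,1)=\tfrac8{27},\qquad T(3,1)=\tfrac{31}{108},\qquad T(2,2)=\tfrac14 .
$$

This gives the lower bounds $1/3$, $8/27$ and $1/4$ for $p=1,2,3$.

### 5.3 The critical temperatures

To show that these bounds are optimal, take $(\alpha,\beta)=(1,1)$, $(2,1)$ or $(2,2)$. Let $\Psi_\delta$ be the convolution of $\Psi_0$ with $\delta^{-1}\varrho(x/\delta)$, and define

$$
\epsilon_\delta(z)=\exp\int\frac{\Psi_\delta'(x)}{x-z}\,dx,\qquad 
f_\delta(v)=\frac1\pi\int_{-\infty}^v\operatorname{Im}\epsilon_\delta(x)\,dx .
$$

The function $\epsilon_\delta$ is smooth and zero-free on $\overline{\mathbb H}$. Cauchy's formula gives $\epsilon_\delta=1+\int f_\delta'(v)(v-z)^{-1}dv$. Comparing expansions at infinity shows that $f_\delta$ has compact support, unit mass and zero mean. Its second moment is $1/6+\int x^2\Psi_\delta\,dx$, which tends to $T(\alpha,\beta)$ as $\delta\to0$.

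The sign of $f_\delta'$ is that of $\sin\pi\Psi_\delta'$. The function $\Psi'_\delta$ rises from $0$ to $\alpha$, falls to $-\beta$ and returns to $0$. Thus $f_\delta'$ changes sign one, three or five times in the three cases.

It remains to check that $f_\delta\ge0$. Away from the three vertices, $\epsilon_\delta$ converges locally uniformly on $\overline{\mathbb H}$ to

$$
\epsilon_0(z)=\frac{(z-x_0)^{\alpha+\beta}}{(z-x_-)^\alpha(z-x_+)^\beta}.
$$

The function $f_\delta$ is constant on $[x_-+\delta,x_0-\delta]$ and on $[x_0+\delta,x_+-\delta]$. Integrating along a semicircle over $x_-$ shows that the first constant tends to

$$
-\operatorname{Res}_{x_-}\epsilon_0=\operatorname{Res}_{x_+}\epsilon_0 .
$$

This residue is clearly positive when $\beta=1$. It equals $3x_+/4>0$ when $\alpha=\beta=2$.

Near $x_0$, the derivative $f_\delta'$ is uniformly bounded, because $\ln|\epsilon_\delta|$ is a local average of $\ln|\epsilon_0|$. Hence $f_\delta>0$ on $[x_-+\delta,x_+-\delta]$ for small $\delta$. In each of the two edge layers, $f_\delta$ is monotonic or has a single maximum, and it joins $0$ to a positive value. It is therefore nonnegative there too.

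In conclusion, *the infima of the temperature and energy of strictly stable distributions are as follows.*

| Maximal number of humps | 1 | 2 | 3 | unrestricted |
|---|---|---|---|---|
| $T/T_c$ | $1/3$ | $8/27$ | $1/4$ | $1/5$ |
| $U$ | $7/12$ | $31/54$ | $9/16$ | $11/20$ |

The first column is the familiar water-bag threshold. The next two limiting shapes are water-bags with a beam at one edge or at both edges.

*Remark:* The equivalence of linear and formal stability in [7] concerns decreasing functions of $v^2$, which have a single hump. No such state is strictly stable for $1/5<T<1/3$. The stable states in this interval lie outside the scope of that equivalence.

## 6 Extension to an arbitrary attractive potential

Consider a homogeneous system of density $\rho$ in $d$ dimensions. Let $\mathbf k$ now denote a wavevector at which the Fourier transform $\hat u(k)$ of the pair potential is negative. Let $\mu$ be the distribution of the velocity component along $\mathbf k$, and $\sigma^2$ its variance. The dielectric function is [7]

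$$
\epsilon(k,\omega)=1+\omega_k^2\int\frac{d\mu(v)}{(kv-\omega)^2},\qquad 
\omega_k^2=-(2\pi)^d\hat u(k)\rho k^2 .
$$

In the frame of the mean velocity, this is (1) with $z=\omega/\omega_k$ and $T=k^2\sigma^2/\omega_k^2$. The growth rates at this wavevector therefore obey

$$
\omega_k^2-5k^2\sigma^2\le\sum_j\gamma_j^2\le\omega_k^2 . \tag{19}
$$

The extremal distributions of Secs. 4 and 5 carry over by scaling.

For Newtonian gravity, with the Jeans swindle, $\omega_k^2=4\pi G\rho$. We fix the direction of $\mathbf k$ and set $k_J^2=4\pi G\rho/\sigma^2$. At fixed phase velocity $c$, the equation $\epsilon(k,kc)=0$ is equivalent to

$$
\epsilon(k_0,k_0c)=1-k^2/k_0^2 .
$$

If all wavenumbers $k\ge k_0$ are stable, then $\epsilon(k_0,\cdot)$ omits $(-\infty,0]$. Inequality (18) then applies at $k_0$, with $\alpha=\beta=1$.

In conclusion, for every velocity distribution with $0<\sigma<\infty$:

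- *All wavenumbers $0<k<k_J/\sqrt5$ are unstable.* The rescaled distribution (15) is stable at $k=k_J/\sqrt5$, so this constant is optimal.
- *The supremum of the unstable wavenumbers is at least $k_J/\sqrt3$.* The water-bag attains this value.

## 7 Conclusion

The attractive HMF model has a stable homogeneous state exactly when $T\ge T_c/5$. Below this temperature, the variance alone bounds the sum of the squared growth rates from below. Two humps are already enough to go below the water-bag threshold, and the coldest stable state consists of infinitely many beams.

Two questions remain open. We have not determined the thresholds for $p\ge4$ humps, which lie between $T_c/5$ and $T_c/4$. We also do not know whether the fastest mode alone satisfies $\gamma^2\ge T_c-5T$ when several modes are unstable.

## Appendix A: The function $K(u)$

The functions $u=t^2/6-t^4/180+\cdots$ and $K=t^2/3-t^4/45+\cdots$ are analytic in $t^2$. Hence $K$ is analytic at $u=0$ and satisfies (6).

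Let primes denote $d/du$, and set

$$
h=e^{-u},\qquad A=K',\qquad m=-A'/A .
$$

Then $A(0)=2$ and $m(0)=2/5$. From $t\,du/dt=K$ and $t\,dK/dt=K+1-h^2$ we get

$$
K(A-1)=1-h^2, \tag{A.1}
$$

so $A>1$. Two successive differentiations give

$$
Km=A-1-\frac{2h^2}{A}, \tag{A.2}
$$

$$
Km'=\frac{2(A^2+h^2)}{A}\,(m_*-m),\qquad m_*=\frac{2h^2}{A^2+h^2}. \tag{A.3}
$$

Consider the maximal interval $(0,u_0)$ on which $m<1$. There $(\ln(A/h))'=1-m>0$, so $m_*'<0$. By (A.3), the difference $m-m_*$ has a positive derivative wherever it is nonpositive. Since it vanishes at $u=0$, it cannot become negative. Thus $m\ge m_*$ and $m'\le0$. In particular $m\le2/5$, which forces $u_0=\infty$.

It follows that $A\ge2h$ and $m\ge m_*\ge h^2/A^2$. The latter gives $(A^2-h^2)'=2(h^2-mA^2)\le0$. For all $u\ge0$ we therefore have

$$
0<m\le\tfrac25,\qquad m'\le0,\qquad A\ge2h,\qquad 0<A^2-h^2\le3 . \tag{A.4}
$$

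## Appendix B: Proof of the gradient inequality

We prove (7) by the maximum principle, in the manner of Cheng and Yau [15] and Modica [16].

The inequality is conformally invariant, so we lift it to the universal covering disk. It suffices to prove it on each smaller concentric disk, with the hyperbolic density of that disk, and to let the radius tend to one. We may thus assume that $\Omega$ is a disk, that $\lambda_1<\lambda_2$ are smooth and positive on its closure, and that $\lambda_2<\Lambda$.

In this appendix, gradients, norms and divergences refer to the hyperbolic metric, and $L=\Lambda^{-2}\Delta$. If $\lambda$ solves (5), then $u=\ln(\Lambda/\lambda)$ satisfies

$$
Lu=1-h^2 . \tag{B.1}
$$

### B.1 One metric

Let $\lambda<\Lambda$ be a solution of (5) that is smooth and positive on the closed disk. We show that

$$
|\nabla u|\le K(u). \tag{B.2}
$$

This is in substance Yamada's estimate [14]. We give a direct proof, which also provides the identity used in Sec. 4.2.

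Given a point, map the disk onto $\mathbb H$ so that $y u_y=|\nabla u|$ at that point. Define

$$
J=K(u)-yu_y,\qquad \chi=\frac Jy=\frac{K+1}{y}+\partial_y\ln\lambda .
$$

Differentiating (5) gives $(L-2h^2)\,\partial_y\ln\lambda=0$. With (B.1), we obtain

$$
y(L-2h^2)\chi=(A+2K+2)(1-h^2)-mA|\nabla u|^2-2Ayu_y .
$$

Now substitute $yu_y=K-J$ and $|\nabla u|^2=y^2u_x^2+(K-J)^2$. By (A.1) and (A.2), the terms independent of $J$ and $u_x$ cancel. What remains is

$$
L\chi=2(A^2-h^2)\,\chi-\frac{mA}{y}\left(y^2u_x^2+J^2\right). \tag{B.3}
$$

This identity is local and holds for every positive solution of (B.1).

At the boundary of the disk, $u\to\infty$ while $|\nabla u|$ stays bounded. Hence $J\to+\infty$ there. If $\chi$ were negative somewhere, it would have a negative interior minimum. At that point (B.3) and (A.4) would give $L\chi<0$, which is impossible. This proves (B.2).

### B.2 An infinitesimal variation

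With $u$ as above, let $\varphi$ solve $L\varphi=2h^2\varphi$ and be positive and $C^1$ on the closed disk. We show that

$$
|\nabla\varphi|\le A(u)\,\varphi . \tag{B.4}
$$

Put $w=\ln\varphi$ and $Q=|\nabla w|$, so that $Lw=2h^2-Q^2$. Where $Q>0$, we have the identity

$$
L\ln Q=-1+\operatorname{div}\!\left(\frac{Lw}{Q^2}\,\nabla w\right).
$$

It follows from the Euclidean formula $\Delta\ln|w_z|=\operatorname{Re}\partial_z(\Delta w/w_z)$ and from $L\ln\Lambda=1$. Expanding the divergence,

$$
L\ln Q=-1+\left(Q-\frac{2h^2}{Q}\right)^2-\frac{4h^2}{Q^2}\,\nabla w\cdot(\nabla u+\nabla\ln Q).
$$

Suppose that (B.4) fails. Since $A>1$ and $Q\to0$ at the boundary, $Q/A$ has an interior maximum at which $Q>A$. At that point $\nabla\ln Q=-m\nabla u$. We also have

$$
L\ln A=-m(1-h^2)-m'|\nabla u|^2 .
$$

Using (B.2), $m<1$ and $m'\le0$, we find at the maximum

$$
0\ge L\ln\frac QA\ge S(Q),
$$

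where

$$
S(Q)=-1+\left(Q-\frac{2h^2}{Q}\right)^2-\frac{4h^2(1-m)K}{Q}+m(1-h^2)+m'K^2 .
$$

Equation (A.2) gives $A-2h^2/A=1+mK$. Together with (A.1) and (A.3), this yields

$$
S(A)=mK\left(1+mK+\frac{2h^2}{A}-A\right)=0 .
$$

Since $A\ge2h$ and $m<1$, the function $S$ is strictly increasing for $Q\ge A$. Thus $S(Q)>0$, a contradiction. This proves (B.4).

### B.3 Two metrics

For $0\le\tau\le1$, solve $\Delta\psi_\tau=e^{2\psi_\tau}$ in the disk with boundary values $(1-\tau)\ln\lambda_2+\tau\ln\lambda_1$. The functions $\ln\lambda_1$ and $\ln\lambda_2$ are a subsolution and a supersolution, so there is a unique smooth solution, and it lies between them.

The Dirichlet operator $\Delta-2e^{2\psi_\tau}$ is invertible. By the implicit function theorem, $\psi_\tau$ is continuously differentiable in $\tau$ with values in $C^{2,1/2}$ of the closed disk.

Set $u^\tau=\ln\Lambda-\psi_\tau$ and $\varphi=\partial_\tau u^\tau$. Then $L\varphi=2e^{-2u^\tau}\varphi$, and $\varphi=\ln(\lambda_2/\lambda_1)>0$ on the boundary. The maximum principle gives $\varphi>0$ throughout. By (B.4),

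$$
|\nabla\partial_\tau u^\tau|\le\partial_\tau K(u^\tau).
$$

Integrating from $u^0=u_2$ to $u^1=u_1$, and returning to the Euclidean gradient, gives (7).

## Appendix C: The inequalities (3) and (4)

First let $\mu$ consist of finitely many beams, with distinct velocities $v_l$ and weights $w_l>0$. Let $V=\operatorname{diag}(v_l)$, and let $e$ be the unit vector with entries $\sqrt{w_l}$. The matrix polynomial

$$
P(z)=(z-V)^2+ee^*
$$

is positive definite for real $z$, and $\det P(z)=\epsilon(z)\prod_l(z-v_l)^2$.

A monic quadratic matrix polynomial that is positive definite on the real axis factors as $(z-Z^*)(z-Z)$, with the spectrum of $Z$ in $\mathbb H$ [22]. Here the eigenvalues of $Z$ are the $z_j$, repeated according to multiplicity. Comparing coefficients gives $Z=V+iW$ with $W$ Hermitian, and $Z^*Z=V^2+ee^*$. Taking traces, we find $\operatorname{tr}W^2=1$.

In an orthonormal basis that makes $Z$ triangular, the diagonal entries of $V$ and $W$ are $\operatorname{Re}z_j$ and $\gamma_j$. As in the classical inequalities of Schur and Ky Fan [23], convexity gives

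$$
\sum_j\gamma_j^2\le1,\qquad \sum_j|x-\operatorname{Re}z_j|\le\sum_l|x-v_l|\quad(x\in\mathbb R), \tag{C.1}
$$

where the sums include multiplicities.

For any complex $\zeta$,

$$
\int_{-R}^R\ln|x+is-\zeta|\,ds=2R\ln R-2R+\pi|x-\operatorname{Re}\zeta|+o(1).
$$

Applying this to the zeros $z_j,\bar z_j$ and the double poles $v_l$ of $\epsilon$, we get

$$
I(x)=\pi\Big(\sum_j|x-\operatorname{Re}z_j|-\sum_l|x-v_l|\Big)\le0 .
$$

The function $I$ is subharmonic in $\mathbb H$, being an integral of subharmonic functions. It is continuous on $\overline{\mathbb H}$ and vanishes at infinity. Hence $I\le0$ in $\mathbb H$.

A general $\mu$ is a weak limit of distributions with finitely many beams, and their dielectric functions converge locally uniformly in $\mathbb H$. Hurwitz's theorem transfers the first inequality in (C.1) to every finite set of zeros of the limit. This proves (3).

If $\mu$ is stable, the functions $\ln|\epsilon|$ also converge locally uniformly. The common bound $|\epsilon-1|\le y^{-2}$ controls the tail of the integral defining $I$. This proves (4).
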